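\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\F}{\mathbb F}
\newcommand{\BC}{\mathbb C}
\newcommand{\hA}{\widehat A}
\newcommand{\hM}{\widehat M}
\newcommand{\CW}{\mathcal W}
\newcommand{\CM}{\mathcal M}
\newcommand{\CS}{\mathcal S}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\GU}{\mathrm{GU}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\RO}{\mathrm O}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\PO}{\mathrm P\Omega}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
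\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title[Primitive Gelfand pairs in odd characteristic]{Primitive Gelfand pairs for finite groups of Lie type in odd characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify, up to finitely many exceptions, the multiplicity-free primitive actions of groups of Lie type in odd characteristic. Field and graph automorphisms are allowed, and the result includes the exceptional groups and the classical groups of small dimension. Every action in our list is multiplicity-free for all admissible odd $q$. Among them are finite analogues of the two exceptional Hermitian symmetric spaces. We also determine, up to finitely many exceptions, which finite symmetric pairs of adjoint type are Gelfand pairs.
\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be an odd prime, let $G$ be a simple algebraic group of adjoint type over $\overline{\F}_p$, and let $F$ be a Steinberg endomorphism for which $S=O^{p'}(G^F)$ is simple. Let $S\le A\le\Aut(S)$, and let $M$ be a maximal subgroup of $A$ not containing $S$. Put
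\[
\hM=N_{\Aut(S)}(M\cap S),\qquad \hA=S\hM .
\]
The primitive action of $A$ on $\Omega=A/M$ extends to $\hA$, with stabilizer $\hM$.

\begin{defn}
The pair $(A,M)$ is a \emph{Gelfand pair} if the irreducible constituents of $\Ind_M^A1$ are pairwise distinct. We call $\Omega$ \emph{multiplicity-free} if $(\hA,\hM)$ is a Gelfand pair. This holds whenever $(A,M)$ is one.
\end{defn}

The classification of multiplicity-free primitive actions has been pursued since the early 1980s. It is the basic step in Bannai's programme for primitive commutative association schemes \cite{ST}, and the first step in classifying distance-transitive graphs. Saxl \cite{Sa} treated the symmetric groups, and the sporadic groups were settled in \cite{ILLSS}. Inglis, Liebeck and Saxl \cite{ILS} treated the linear groups of dimension at least $8$, and the thesis of Inglis \cite{In} deals with the other classical groups of large dimension. For parabolic stabilizers the question reduces to the Weyl group; see \cite[Chapter 10]{BCN}.

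Individual families have been studied by Gow \cite{Gow}, Bannai, Kawanaka and Song \cite{BKS}, Henderson \cite{H} and Lusztig \cite{Lu}, and in exceptional types by Lawther \cite{La1,La2,La3}. We know of no classification covering the exceptional groups or all classical groups of small dimension. Here we give one for all types in odd characteristic, apart from finitely many groups.

\subsection{Main results}
In Table \ref{tab}, the \emph{type} of $M$ is its approximate structure in the sense of \cite{KL}. Subgroups are listed up to conjugacy in $\Aut(S)$, and $q=q_0^2$ wherever $q_0$ appears.

\begin{table}[ht]
\begin{tabular}{ll}
\hline
$S$ & type of $M$\\ \hline
$\PSL_n(q)$ & $\GL_1(q)\wr S_2$ ($n=2$),\quad $\GL_1(q)\times\GL_{n-1}(q)$ ($n\ge3$)$^\dagger$,\\
 & $\GL_{n/2}(q^2)$,\quad $\Sp_n(q)$ ($n\ge4$),\quad $\GL_n(q_0)$,\quad $\GU_n(q_0)$\\
$\PSU_n(q)$, $n\ge3$ & $\GU_1(q)\times\GU_{n-1}(q)$,\quad $\Sp_n(q)$,\\
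 & $\GU_{n/2}(q)\wr S_2$ ($n=4,6$)\\
$\mathrm{PSp}_n(q)$, $n\ge4$ & $\Sp_2(q)\times\Sp_{n-2}(q)$ ($n\ge6$),\quad $\Sp_{n/2}(q^2)$,\\
 & $\Sp_{n/2}(q)\wr S_2$ ($n=4,8,12$)\\
$\PO^\epsilon_n(q)$, $n\ge7$ & $\RO_1(q)\times\RO_{n-1}(q)$,\quad $\GU_{n/2}(q)$,\quad $G_2(q)$ ($n=7$),\\
 & $\RO_2^-(q)\times\RO^{-\epsilon}_{n-2}(q)$ ($n$ even)\\
$G_2(q)$ & $\SL_3(q).2$,\quad $\SU_3(q).2$,\\
 & $G_2(q_0)$ ($p=3$)$^\dagger$,\quad ${}^2G_2(q)$ ($p=3$)$^\dagger$\\
$F_4(q)$ & $B_4(q)$\\
$E_6(q)$, ${}^2E_6(q)$ & $F_4(q)$\\
${}^2E_6(q)$ & ${}^2D_5(q)\times(q+1)$\\
$E_7(q)$ & $({}^2E_6(q)\times(q+1)).2$\\ \hline
\end{tabular}
\medskip
\caption{The non-parabolic multiplicity-free actions}\label{tab}
\end{table}

\begin{thm}\label{main}
There is an absolute constant $c$ such that the following holds.
\begin{enumerate}
\item If $|S|>c$, $M\cap S$ is not parabolic and $\Omega$ is multiplicity-free, then $M$ appears in Table \ref{tab}.
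\item If $M$ appears in Table \ref{tab}, then $\Omega$ is multiplicity-free, whatever the order of $S$. For the entries without a dagger, $(\hA\cap G^F,\hM\cap G^F)$ is already a Gelfand pair.
\end{enumerate}
\end{thm}

In particular, for large odd $q$, every multiplicity-free primitive action with socle $E_8(q)$, ${}^3D_4(q)$ or a Ree group is parabolic. The proof also gives the following.

\begin{cor}\label{cor}
Let $|S|>c$, let $\theta$ be an involution of the algebraic group $G$ commuting with $F$, and let $K=G^\theta$. Then $(G^F,K^F)$ is a Gelfand pair if and only if the type of $K^F$ is an entry of Table \ref{tab} without a dagger.
\end{cor}

\begin{rmk}
For classical groups of large dimension the theorem overlaps with \cite{ILS,In}, which we do not use. To our knowledge, the completeness of the list in the remaining types is new, and so is the Gelfand property of the last two rows.
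\end{rmk}

\begin{rmk}
Some bound on $|S|$ is needed, as the $2$-transitive action of $\PSL_2(11)$ of degree $11$ shows. We do not compute $c$, we do not list all the multiplicity-free subgroups of $\hA$, and we do not treat characteristic $2$. Part (1) uses the classification of finite simple groups through the theory of maximal subgroups.
\end{rmk}

\subsection{Methods and organization of this paper}
In Section \ref{sec-pre}, an order estimate shows that, outside a few families, $\hM$ centralizes an involution or a square root of $F$.

Sections \ref{sec-ind} and \ref{sec-orb} exclude the candidates that are not in the table. The tool is the Mackey formula, which bounds multiplicities from below by numbers of orbits on flag varieties. In Section \ref{sec-ind} we induce representations that are moved by almost all outer automorphisms. In Section \ref{sec-orb} we use permutation characters, as in \cite{Sa,ILS}, and the involution module of \cite{Ko,LV}.

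Section \ref{sec-swap} proves the converse by Gelfand's criterion. To interchange two involutions we look for a suitable square root of their product. The difficulty comes from the eigenvalue $-1$. For $E_7$ the restricted root system has rank $3$, so a change of sign confines this eigenvalue to a subgroup $\SL_2$, where it does no harm. The bounds on $n$ for the wreath products have the same origin.

\subsection{Convention}
Representations are complex, and we fix an embedding $\overline{\F}_p^\times\subset\BC^\times$. Fix an $F$-stable maximal torus and Borel subgroup $T\subset B$. Let $X$ be the character lattice of $T$ and $N=\dim G/B$. The eigenvalues of $F$ on $X$ have absolute value $q$; thus, if $S$ is a Ree group, its field has $q^2$ elements. For classical $S$, the natural module $V$ has dimension $n$. If $\theta$ is an involution, a torus is \emph{$\theta$-split} if $\theta$ inverts it, and $\theta$ is \emph{split} if it inverts a maximal torus. We use \cite[Chapter 4]{GLS} for involutions and their centralizers, and \cite{Hel,Ri} for restricted roots and Satake diagrams.

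\section{Preliminaries: Gelfand pairs and large subgroups}\label{sec-pre}

\subsection{Elementary tests}

\begin{lem}\label{lem-test}
Suppose that $\Omega$ is multiplicity-free.
\begin{enumerate}
\item For an $\hA$-module $E$, the dimension of $E^{\hM}$ is at most the length of $E$. In particular, if $\hA$ acts on a set $Y$ on which $S$ is transitive, the number of $\hM$-orbits on $Y$ is at most the rank of $S$ on $Y$.
\item Let $S\le A_0\trianglelefteq\hA$, and let $\rho$ be an irreducible representation of $A_0$ whose stabilizer in $\hA/A_0$ has order $e$. Then $\dim\rho^{\hM\cap A_0}\le e$.
\end{enumerate}
\end{lem}
\begin{proof}
Part (1) is Frobenius reciprocity. For (2), take $E=\Ind_{A_0}^{\hA}\rho$. Its endomorphism algebra has dimension $e$, and $E^{\hM}\cong\rho^{\hM\cap A_0}$ because $\hA=A_0\hM$.
\end{proof}

In the other direction we use Gelfand's criterion: a transitive action is multiplicity-free if any two points can be interchanged, or if some anti-automorphism preserves every double coset. The Gelfand property survives when the stabilizer is enlarged, or when the ambient group is replaced by a subgroup containing the stabilizer.

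\subsection{The candidates}

\begin{prop}\label{pro-cand}
Let $|S|$ be large, let $\Omega$ be multiplicity-free, and let $M\cap S$ be non-parabolic. Then one of the following holds.
\begin{itemize}
\item[(A)] $\hM=C_{\Aut(S)}(\theta)$ for an involution $\theta$ of the algebraic group $G$ commuting with $F$.
\item[(B)] $\hM=C_{\Aut(S)}(F_0)$ for a Steinberg endomorphism $F_0$ with $F_0^2=F$.
\item[(C)] $M$ has type $\SL_3(q).2$ or $\SU_3(q).2$ in $G_2(q)$, or type $G_2(q)$ in $\Omega_7(q)$.
\item[(D)] $M$ has type $G_2(q)$ in $\PO_8^+(q)$ or ${}^3D_4(q)$, or type $\GL_2(q^{1/3})$ in $\PSL_2(q)$.
\end{itemize}
\end{prop}
\begin{proof}
Write $k(\cdot)$ for the class number. The index $|A:M|$ is at most the sum of the irreducible character degrees, hence at most $(k(A)|A|)^{1/2}$. So $|M|^2\ge|S|/k(S)$. By \cite[Theorem 1.1]{FG}, $k(G^F)\le27.2\,q^{\operatorname{rank}G}$. It follows that
\[
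|M\cap S|\ge c_1\,|\Out(S)|^{-2}q^N
\]
for an absolute constant $c_1>0$. The right side is $|S|^{1/2-o(1)}$ as the rank grows, uniformly in $q$. For fixed rank it is $q^{N-o(1)}$ as $q$ grows.

We compare this bound with the known orders of maximal subgroups, novelties included. For classical groups these are given in \cite[Chapters 3 and 4]{KL}, in \cite[Chapter 8]{BHR} for $n\le12$, and in \cite[Theorems 4.1 and 4.2]{Li} for the non-geometric subgroups. What remains are the stabilizers of a nondegenerate subspace, of a decomposition into two summands, of a quadratic extension field, of a subfield of index two, or of a form, together with their images under triality, the classical groups in (C) and (D), and the forms of $A_1^3$ in $C_3$. For exceptional groups we use \cite[Theorem 8]{LS} and \cite{AB}. Besides (B), what remains are the forms of
\[
\begin{gathered}
A_2,\ A_1A_1\subset G_2;\qquad G_2,\ A_1^4\subset{}^3D_4;\qquad B_4,\ D_4,\ A_1C_3\subset F_4;\\
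F_4,\ C_4,\ A_1A_5,\ D_5T_1\subset E_6;\qquad A_7,\ A_1D_6,\ E_6T_1\subset E_7;\\
D_8,\ A_1E_7\subset E_8 .
\end{gathered}
\]
All of these fall under (A)--(D), except $H=A_1^3\subset C_3$ and $H=D_4\subset F_4$.

These two subgroups have no dense orbit on $G/B$ \cite{KR}. So they meet every Borel subgroup in dimension at least $\dim H-N+1$, and each $H^F$-orbit on $(G/B)^F$ has $O(q^{N-1})$ points. Since $|\hM:H^F|=O(\log q)$, the number of $\hM$-orbits on $(G/B)^F$ tends to infinity. This contradicts Lemma \ref{lem-test}(1).
\end{proof}

\begin{rmk}\label{rm-list}
In case (A), put $K=G^\theta$, so that $\hM\cap G^F=K^F$. By the classification of involutions, the pairs of type (A) missing from Table \ref{tab} are the following.
\begin{itemize}
\item[(A1)] $\theta$ is split and $G$ has type $A_r$ ($r\ge2$), $C_r$ ($r\ge2$), $D_r$ ($r\ge4$) or an exceptional type; or $K\subset G$ is $A_1A_5\subset E_6$, $A_1D_6\subset E_7$ or $A_1E_7\subset E_8$.
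\item[(A2)] $V$ is unitary or orthogonal, and $M$ stabilizes a nondegenerate isotropic subspace $W$ with $2\le\dim W<n/2$.
\item[(A3)] $M$ has type $\Sp_k\times\Sp_{n-k}$ with $4\le k<n/2$, or $\GU_{n/2}\wr S_2$ with $n\ge8$, or $\Sp_{n/2}\wr S_2$ with $n\ge16$.
\item[(A4)] $K^\circ$ has type $\GL_k\times\GL_{n-k}$ in $\PSL_n(q)$ with $2\le k\le n/2$, $\GL_{n/2}(q^2)$ in $\PSU_n(q)$, $\GL_{n/2}(q)$ in $\PO_n^+(q)$, $D_5(q)\times(q-1)$ in $E_6(q)$, or $E_6(q)\times(q-1)$ in $E_7(q)$.
\item[(A5)] $M$ has type $\RO_2^-\times\RO_{n-2}$ with $n\ge7$ odd.
\end{itemize}
\end{rmk}

\section{Multiplicities of induced representations}\label{sec-ind}

This section excludes (A1) and (D). We use the Mackey formula in the following form. Let $P$ be an $F$-stable parabolic subgroup, $\tau$ a representation of $P^F$, and $H\le G^F$. Every $H$-orbit on $(G/P)^F$ whose stabilizer fixes a nonzero vector of $\tau$ supports an $H$-invariant vector of $\Ind_{P^F}^{G^F}\tau$.

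\subsection{Generic characters}
Each coset of $G^F$ in $\Aut(S)$ is represented by an isogeny that preserves $T$ and $B$. It acts on $X\otimes\mathbb R$ as $\kappa\delta$, where $1\le\kappa<q$ and $\delta$ is an isometry preserving the dominant chamber. The cosets with $\kappa=1$ form the group $\Gamma$ of graph automorphisms commuting with $F$, and $\Aut(S)/G^F\Gamma$ is cyclic. Hence a subgroup of $\Aut(S)/G^F$ that is not contained in $\Gamma$ has an element with $1<\kappa\le\sqrt q$.

\begin{lem}\label{lem-generic}
Fix the root system and a nonzero dominant $\lambda\in X$. Let $P\supset B$ be the parabolic subgroup whose Levi roots are those orthogonal to $\lambda$, and suppose that $P$ is $F$-stable. For large $q$, the restriction to $S$ of $\Pi_\lambda=\Ind_{P^F}^{G^F}\lambda$ is irreducible, and its stabilizer in $\Aut(S)/G^F$ lies in the stabilizer $\Gamma_\lambda$ of $\lambda$ in $\Gamma$.
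\end{lem}
\begin{proof}
Let $\varphi$ be an isogeny as above with $\kappa\le\sqrt q$. Suppose that the double coset of a Weyl group element $w$ supports an $S$-map between $\Pi_\lambda$ and its twist by $\varphi$. Then $\varphi\lambda-w\lambda$ is trivial on $T\cap S$, so
\[
|G^F:S|\,(\varphi\lambda-w\lambda)\in(F-1)X .
\]
The left side has length $O(\sqrt q)$, while nonzero vectors on the right have length at least a constant times $q$. Thus $\varphi\lambda=w\lambda$. Comparing lengths gives $\kappa=1$, and dominance gives $\varphi\lambda=\lambda=w\lambda$. For $\varphi=1$ this proves irreducibility.
\end{proof}

\begin{prop}\label{pro-A1-small}
For a fixed root system and large $q$, the actions in \textup{(A1)} are not multiplicity-free.
\end{prop}
\begin{proof}
The parabolic subgroups $P$ that are minimal subject to being opposite to $\theta(P)$ form a single $K^\circ$-orbit. By Lang's theorem we may choose $P$ to be $F$-stable. Put $L=P\cap\theta(P)$ and $D=P\cap K=L^\theta$; this group contains $[L,L]$. Let $\theta$ act on $X$ according to the Satake diagram. For a regular dominant $\mu\in X$, the weight $\lambda=\mu-\theta\mu$ is dominant, has parabolic subgroup $P$, and is trivial on $D$. So every $K^F$-orbit on $(K/D)^F$ contributes to $\Pi_\lambda^{K^F}$. The component groups of $D$ and $K$ are abelian, and Lang's theorem gives
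\[
\dim\Pi_\lambda^{K^F}\ge|H^1(F,\pi_0D)|\,/\,|H^1(F,\pi_0K)| .
\]
Let $I$ be the set of simple roots with $\theta\alpha=-\alpha$, and let $\nu$ be the number of $F$-orbits on $I$. These roots define a homomorphism $D\to\{\pm1\}^I$. It is onto, as one sees by evaluating the corresponding fundamental coweights at $-1$. Hence the numerator is at least $2^\nu$.

Suppose that $\theta$ is split. Then $\nu$ is the relative rank of $G$. The group $\pi_0K$ is trivial in types $A_2$ and $G_2$, has order at most $4$ in type $D$, and has order at most $2$ otherwise. For ${}^3D_4$, the map $F$ permutes its three involutions cyclically, so the denominator is $1$. In every case $\dim\Pi_\lambda^{K^F}\ge2$. Since $\lambda=2\mu$, we can arrange that $\Gamma_\lambda=1$.

In the three other cases $K$ is connected and $\nu=2$. So the dimension is at least $4$, whereas $|\Gamma|\le2$. Now apply Lemma \ref{lem-generic} and Lemma \ref{lem-test}(2) with $A_0=SK^F$.
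\end{proof}

\subsection{Classical groups of large dimension}
When $q$ is small there are too few characters of $T^F$. We use cuspidal representations in their place.

\begin{prop}\label{pro-A1-large}
There is an absolute $n_0$ such that no classical action in \textup{(A1)} with $n\ge n_0$ is multiplicity-free.
\end{prop}
\begin{proof}
Write $q=p^f$, and let $\F$ be the field of scalars of $V$. The group $K^F$ preserves, up to scalars, a nondegenerate symmetric $\F$-bilinear form $\beta$. In type $A$ this form defines $K$. In types $C$ and $D$ it is $(Jv,w)$, where the similitude $J$ induces $\theta$. In the linear case we regard all vectors as singular.

For large $n$ we can find $27$ subspaces of dimension at most $4$, mutually orthogonal for both forms, each containing a singular vector $v$ with $\beta(v,v)\ne0$. These vectors span a totally singular subspace on which $\beta$ is nondegenerate. It contains flags $U_1\subset\dots\subset U_4$ of $\beta$-nondegenerate subspaces whose successive quotients have dimensions $(k_i)=(3,5,7,11)$ and arbitrary discriminants. Rescaling $\beta$ changes all four discriminants together. So these flags lie in at least $8$ orbits of $K^F$.

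By Zsigmondy's theorem there is a prime $\ell_i$ modulo which $p$ has order $fk_i$. A character $\xi_i$ of order $\ell_i$ of the extension of $\F$ of degree $k_i$ defines a cuspidal representation $\tau_i$ of $\GL_{k_i}(\F)$. It has trivial central character and is irreducible on $\SL_{k_i}(\F)$. By \cite[Section 4.1]{H}, for odd $k$, every cuspidal representation of $\GL_k(\F)$ with trivial central character has a nonzero $\RO_k(\F)$-fixed vector. That vector is fixed by all similitudes, since $k$ is odd. Let $\Pi$ be induced from $\tau_1\otimes\dots\otimes\tau_4$, inflated to the stabilizer of a flag. Then $\dim\Pi^{K^F}\ge8$.

A Weyl group element normalizing the Levi subgroup of the cuspidal support preserves each of the four blocks. It either fixes $\tau_i$ or replaces $\xi_i$ by $\xi_i^{-1}$ (by $\xi_i^{-q}$ in the unitary case). The latter changes $\tau_i$, even on $\SL_{k_i}(\F)$, because $q$ has odd order modulo $\ell_i$. By Harish-Chandra theory, $\Pi|_S$ is irreducible. For the same reason, an automorphism with $\kappa=p^j$ that fixes $\Pi|_S$ has $p^j\in\pm\langle q\rangle$ modulo $\ell_1$, so $f$ divides $2j$. The stabilizer of $\Pi|_S$ in $\Aut(S)/G^F$ therefore has order at most $2|\Gamma|\le4$. This contradicts Lemma \ref{lem-test}(2).
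\end{proof}

\subsection{The families in (D)}

\begin{prop}\label{pro-D}
For large $q$, the actions in \textup{(D)} are not multiplicity-free.
\end{prop}
\begin{proof}
Let $\mathbb O$ be the split octonion algebra over $\F_q$, so that $G_2(q)=\Aut(\mathbb O)$.

For $S=\PO_8^+(q)$, take $\lambda=2\omega_3+4\omega_4$, so that $\Gamma_\lambda=1$. The set $(G/P)^F$ consists of the pairs of lines $\langle a\rangle,\langle b\rangle\subset\mathbb O$ with $ab=0$. If $a$ and $b$ have trace $1$, the stabilizer of the pair in $G_2(q)$ fixes both vectors, so $\lambda$ is trivial on it. For an idempotent $a$ of trace $1$ there are such pairs with $a+b=1$ and with $a+b\ne1$. Thus $\dim\Pi_\lambda^{G_2(q)}\ge2$, and Lemmas \ref{lem-generic} and \ref{lem-test}(2) apply.

For the other two families, let $t=q^{1/3}$ if $S=\PSL_2(q)$, and $t=q$ if $S={}^3D_4(q)$. Let $\eta$ be a faithful character of $\F_{t^3}^\times/\F_t^\times$. No nontrivial automorphism of $\F_{t^3}$ preserves $\{\eta,\eta^{-1}\}$, since $t^{3/2}+1<t^2+t+1$.

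For $S=\PSL_2(q)$, the principal series of $\mathrm{PGL}_2(t^3)$ attached to $\eta$ is irreducible. It has two independent $\mathrm{PGL}_2(t)$-invariant vectors, supported on $\mathbb P^1(\F_t)$ and on its complement. Lemma \ref{lem-test}(2) applies.

The group $S={}^3D_4(q)$ acts irreducibly on $\mathbb O\otimes\F_{q^3}$. The lines $\langle a\rangle$ with $a^{(q)}a=0$ form the orbit $(G/P)^F$ of highest weight lines. Let $\chi$ be the character of $P^F$ obtained by applying $\eta$ to the eigenvalue on $a$. Consider three kinds of such vectors:
\begin{itemize}
\item $a\in\mathbb O$ with $a^2=0$;
\item $a=a_1+\xi a_2$, where $\xi\notin\F_q$ and $a_1,a_2$ span a plane of $\mathbb O$ with zero multiplication;
\item $a$ of nonzero trace; these exist because the orbit spans the module.
\end{itemize}
In each case the stabilizer in $G_2(q)$ acts on $a$ through $\F_q^\times$. (In the second case the eigenvalue lies in $\F_{q^2}\cap\F_{q^3}$.) So $\Ind_{P^F}^S\chi$ has at least three independent invariant vectors.

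In the dihedral Weyl group of $S$, the long reflections fix $\chi|_{T^F}$ and the short ones invert it. The stabilizer is $S_3$, which has two double cosets with respect to the Weyl group of $P$. Hence $\Ind_{P^F}^S\chi$ has length at most $2$, and some constituent has two independent invariant vectors. By the choice of $\eta$, this constituent has trivial stabilizer in $\Out(S)$. Lemma \ref{lem-test}(2) applies again.
\end{proof}

\section{Orbits on flag varieties}\label{sec-orb}

In this section we exclude (A2)--(A5) and most of (B). The arguments work for every odd $q$.

\subsection{Totally singular subspaces}

\begin{prop}\label{pro-A23}
The actions in \textup{(A2)} and \textup{(A3)} are not multiplicity-free.
\end{prop}
\begin{proof}
Let $V=W\oplus W^\perp$ be the decomposition preserved by $\hM$, and let $Y_k$ be the set of totally singular $k$-spaces. For $U\in Y_k$ put $a=\dim(U\cap W)$ and $b=\dim(U\cap W^\perp)$, and let $e$ be the rank of the form on the projection of $U$ to $W$. The triple $(a,b,e)$ is constant on $\hM$-orbits, except that $a$ and $b$ are unordered for wreath products. If $W$ and $W^\perp$ have Witt index at least $k$, then all triples with $a+b+e\le k$ occur, subject to $e$ being even in the symplectic case.

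In (A2) we get at least $4$ orbits on $Y_1$, where $S$ has rank $3$. For the first two families in (A3) we get at least $7$ orbits on $Y_2$, where $S$ has rank $6$. Both contradict Lemma \ref{lem-test}(1).

Now let $M$ have type $\Sp_{n/2}\wr S_2$ with $m=n/2\ge8$, and let $k\le4$. Modulo its intersections with $W$ and $W^\perp$, the space $U$ is the graph of an anti-isometry between its two projections. By Witt's theorem, $(\{a,b\},e)$ is therefore a complete invariant. There are $6$ invariants with $a+b+e=4$, so $\hM$ has $6$ more orbits on $Y_4$ than on $Y_3$. By Pieri's rule in the Weyl group, $\BC[Y_k]$ is the sum of the irreducible representations labelled by the bipartitions $((m-i-j,i),(j))$ with $i+j\le k$. So $\BC[Y_4]$ is the sum of $\BC[Y_3]$ and $5$ irreducible modules. This contradicts Lemma \ref{lem-test}(1).
\end{proof}

\subsection{Levi subgroups}

\begin{prop}\label{pro-A4}
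The actions in \textup{(A4)} are not multiplicity-free.
\end{prop}
\begin{proof}
Here $K^\circ=P\cap P^-$ for opposite $F$-stable parabolic subgroups with abelian unipotent radical, and $\hM$ permutes $P$ and $P^-$. Take a maximal set of $r$ orthogonal roots in $R_u(P)$, each fixed by $F$. In all our cases $r\ge2$. The orbit of the base point of $G/P$ under the corresponding group $(\SL_2)^r$ is $(\mathbb P^1)^r$. By \cite{RRS}, $S$ has rank $r+1$ on $Y=(G/P)^F$. Moreover, two points of $(\mathbb P^1)^r$ lie in the same $P$-orbit exactly when they have the same number $i$ of zero coordinates. They lie in the same $P^-$-orbit exactly when they have the same number $j$ of infinite coordinates. All pairs with $i+j\le r$ occur at rational points.

If $P^-$ is conjugate to $P$, then $\hA$ acts on $Y$. There are more than $r+1$ unordered pairs $\{i,j\}$, contrary to Lemma \ref{lem-test}(1).

Otherwise, let $A_0$ be the stabilizer in $\hA$ of the class of $P$; it has index $2$. The group $\hM\cap A_0$ fixes $P$ and $P^-$, so it has at least $(r+1)(r+2)/2$ orbits on $Y$. Lemma \ref{lem-test}(2) allows at most $1+2r$, which is smaller.
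\end{proof}

\subsection{Anisotropic planes in odd dimension}

\begin{prop}\label{pro-A5}
The actions in \textup{(A5)} are not multiplicity-free.
\end{prop}
\begin{proof}
The set $\Omega$ consists of the anisotropic planes of $(V,Q)$. Call a nonsingular line positive or negative according as $Q$ takes square or nonsquare values on it. Since $n$ is odd, $\hA$ preserves this sign. Let $D_\pm(W,W')$ be the number of lines of sign $\pm$ in $W\cap W'$. The matrices $D_\pm$ commute with $\hA$. The entry $(D_+D_-)(W,W')$ counts the pairs of a positive line in $W$ and a negative line in $W'$ that span an anisotropic plane.

Choose anisotropic planes $W=\langle a,b\rangle$ and $W'=\langle a',b'\rangle$ such that $Q(a)$ is a square, $Q(a')$ is a nonsquare, and each of $b,b'$ is orthogonal to the other three vectors. The reflections in $b$ and $b'$ generate a $2$-group acting on the pairs being counted. So, modulo $2$, the entry $(D_+D_--D_-D_+)(W,W')$ is the number of pairs in $\{a,b\}\times\{a',b'\}$ that have opposite signs and span an anisotropic plane.

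Every nondegenerate $4$-space embeds in $V$. Keeping the four norms fixed, we can therefore make $\langle a,a'\rangle$ either anisotropic or hyperbolic. The two choices give entries of opposite parity. Hence $D_+D_-\ne D_-D_+$.
\end{proof}

\subsection{Subfield subgroups}\label{subsec-subfield}
Let $F_0$ be as in (B), and put $K_0=G^{F_0}$. Let $\CW$ be the Weyl group of $G^F$, acting on its reflection representation with roots of length one. Let $\delta$ be the diagram automorphism of $\CW$ induced by $F_0$, and let $\Gamma_0$ be the group of those induced by $\hM$. For $\iota\in\CW\delta$ with $\iota^2=1$, let $\Delta_\iota$ be the product of the positive roots negated by $\iota$. The formal direct sum
\[
\CM=\bigoplus_\iota\BC\Delta_\iota
\]
is a module for $\CW\rtimes\Gamma_0$. It is Kottwitz's involution module \cite{Ko}. The next lemma is essentially in \cite{LV}; we need to keep track of automorphisms.

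\begin{lem}\label{lem-LV}
Let $E$ be a representation of $\CW\rtimes\Gamma_0$ that is irreducible on $\CW$. It determines an extension $\rho_E$ to $\hA$ of the corresponding unipotent principal series representation, and
\[
\dim\rho_E^{K_0}=\dim\Hom_{\CW}(E,\CM),\qquad
\dim\rho_E^{\hM}=\dim\Hom_{\CW\rtimes\Gamma_0}(E,\CM).
\]
\end{lem}
\begin{proof}
Let $\mathcal B=(G/B)^F$, with Hecke algebra $\mathcal H$. By Lang's theorem, the $K_0$-orbit of $x\in\mathcal B$ is determined by the relative position $w$ of $x$ and $F_0x$, and the $w$ that occur are those with $(w\delta)^2=1$. Let $a_w$ be the characteristic function of this orbit. The group $\hM$ permutes the $a_w$ through $\Gamma_0$. Deform $E$ to a module for $\mathcal H\rtimes\Gamma_0$, and put $\rho_E=\Hom_{\mathcal H}(E,\BC[\mathcal B])$. The two formulas then hold with $\mathcal H$ and $\BC[\mathcal B]^{K_0}$ in place of $\CW$ and $\CM$.

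Let $s$ be a simple reflection with parameter $u^2$. A computation on the projective line over $\F_{u^2}$ gives
\[
T_sa_w=\begin{cases}
ua_w+(u+1)a_{sw}&\text{if }sw=w\delta(s)>w,\\
(u^2-u-1)a_w+(u^2-u)a_{sw}&\text{if }sw=w\delta(s)<w,\\
a_{sw\delta(s)}&\text{if }sw\ne w\delta(s),\ sw>w,\\
(u^2-1)a_w+u^2a_{sw\delta(s)}&\text{if }sw\ne w\delta(s),\ sw<w.
\end{cases}
\]
These formulas define a module for infinitely many $q$, hence for all real $q>0$. The algebra $\mathcal H\rtimes\Gamma_0$ is semisimple for all such $q$, so multiplicities can be computed at $q=1$. There, filter by the dimension of the $(-1)$-eigenspace of $w\delta$. The associated graded module is $\CM$.
\end{proof}

\begin{prop}\label{pro-B}
If an action in \textup{(B)} is multiplicity-free, then $G$ has type $A$, or $G=G_2$ and $p=3$.
\end{prop}
\begin{proof}
In each other case we find an $E$ as in Lemma \ref{lem-LV} that occurs twice in $\CM$.

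Suppose that $\CW$ is not simply laced; this includes ${}^3D_4$. Then $\Gamma_0=1$. There are two classes of reflections, and each gives a summand of $\CM$ that maps onto the reflection representation.

Suppose that $\CW$ has type $D$ or $E$ and that $\delta=1$. Take the three outer nodes of the subdiagram $D_4$; this set is $\Gamma_0$-stable. Let $\iota$ be the product of their reflections. The conjugates of the polynomial $\Delta_\iota$ span an irreducible $\CW$-module $E$ \cite{Mac}, which is a quotient of the summand of $\CM$ indexed by the class of $\iota$. In the coordinates of $D_4$, $\Delta_\iota$ is proportional to $(x_1-x_2)(x_3^2-x_4^2)$. It lies in the span of the cubes of roots, because
\[
(x_i+x_j)^3+(x_i-x_j)^3=2x_i^3+6x_ix_j^2 .
\]
The summand indexed by reflections maps onto that span by $\alpha\mapsto\alpha^3$. So it also contains $E$.

Suppose that $\CW=E_6$ and $\delta\ne1$, so that $\CW\delta=-\CW$. The product $\Delta$ of all positive roots is $\pm\Delta_\iota\Delta_{-\iota}\prod(\alpha\cdot\iota\alpha)$, the product running over the four-element sets $\{\pm\alpha,\pm\iota\alpha\}$. Each factor $\alpha\cdot\iota\alpha$ is independent of the choice of $\alpha$. Hence $\CM$ is the module for $\delta=1$ tensored with $\BC\Delta$, and the previous case applies.

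Finally, suppose that $\CW=D_r$ with $r\ge4$ and that $\delta\ne1$. Then $\CW\rtimes\Gamma_0$ has type $B_r$. Let $E$ be the space of cubic polynomials modulo all $x_i^3$, all squarefree monomials and all multiples of $\sum x_i^2$. It has the label $((r-2,1),(1))$, so it is irreducible on $\CW$. Consider the involutions $\iota$ whose $(-1)$-eigenspace is spanned by $\alpha=x_i\pm x_j$ and $x_k$, where $i,j,k$ are distinct. For these, $\Delta_\iota$ is proportional to $\alpha$. The assignments $\alpha\mapsto\alpha x_k^2$ and $\alpha\mapsto\alpha^3$ define two maps from this summand to $E$. They are independent because $r\ge4$.
\end{proof}

\section{Interchanging two points}\label{sec-swap}

We turn to Theorem \ref{main}(2). The following are known to be Gelfand pairs:
\begin{itemize}
\item $(\GL_n(q_0^2),\GL_n(q_0))$ and $(\GL_n(q_0^2),\GU_n(q_0))$, by \cite{Gow};
\item $(\GL_n(q),\Sp_n(q))$ and $(\GU_n(q),\Sp_n(q))$, by \cite{BKS} and \cite[Section 2]{H};
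\item $(F_4(q),B_4(q))$, by \cite{La3}.
\end{itemize}
We give proofs for all other entries, although several are known as well. In case (A), we identify $\Omega$ with the set of $S$-conjugates of $\theta$.

\subsection{Pairs of linear involutions}
Let $J_1,J_2$ be involutions of a vector space $V$ over $\overline{\F}_p$. Put $y=J_2J_1$ and $x=y-y^{-1}$, so that $x$ anticommutes with $J_1$. Write $V=V_+\oplus V_-\oplus V_0$, where $V_\pm$ is the generalized eigenspace of $y$ for $\pm1$ and $V_0$ is the sum of the other generalized eigenspaces.

On $V_\pm$, the operator $y$ is a polynomial in the nilpotent operator $x$. So the pair is there a sum of Jordan blocks of $x$, graded by the eigenvalues of $J_1$. We call $V_-$ \emph{balanced} if it is isomorphic to $(V_-,-J_1,-J_2)$, that is, if reversing the grading does not change its isomorphism class.

We allow $V$ to carry no form, or a symplectic form for which the $J_i$ are self-adjoint, or a symmetric form for which they are skew-adjoint. Let $\mathbf I$ be $\GL(V)$, $\Sp(V)$ or $\RO(V)$, respectively.

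\begin{lem}\label{lem-linear}
The centralizer of $J_1$ and $J_2$ in $\mathbf I$ is connected. If $V_-$ is balanced, some element of $\mathbf I$ interchanges $J_1$ and $J_2$. If $J_1$ and $J_2$ are conjugate, the two eigenspaces of $J_1$ on $V_-$ have equal dimension.
\end{lem}
\begin{proof}
On $V_+\oplus V_0$, the operator $y$ has a square root $a$ with $J_1aJ_1=a^{-1}$, and then $aJ_1$ interchanges $J_1$ and $J_2$. The same argument for $(J_1,-J_2)$ gives
\[
(V_-,J_2,J_1)\cong(V_-,-J_1,-J_2).
\]
This proves the last assertion. If $V_-$ is balanced, it also gives an element $g\in\GL(V)$ interchanging $J_1$ and $J_2$. In the presence of a form, $g^*g$ commutes with the $J_i$. Take a square root $h$ of $g^*g$ that is a polynomial in $g^*g$. Then $gh^{-1}$ is an isometry interchanging the $J_i$.

Connectedness is clear for $\GL(V)$. Otherwise the centralizer is the unitary group of an algebra with involution. It is an extension of a product of general linear, symplectic and orthogonal groups by a connected unipotent group. An orthogonal factor would give a self-adjoint primitive idempotent, hence a nondegenerate indecomposable summand. We show that there is none.

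On an indecomposable pair, $y+y^{-1}$ acts cyclically on each eigenspace of $J_1$. An operator that is self-adjoint for a symplectic form is never cyclic, since its cyclic subspaces are isotropic. This settles the symplectic case, where the eigenspaces are nondegenerate. In the symmetric case the eigenspaces have a common dimension $k$, and $(xv,w)$ is alternating on each of them. If $x$ is invertible, we get the same contradiction. If $x$ is a single Jordan block, the two alternating forms have ranks $k$ and $k-1$, which is impossible.
\end{proof}

\begin{prop}\label{pro-classical}
Theorem \ref{main}\textup{(2)} holds for the types $\GL_{n/2}(q^2)$, $\Sp_{n/2}(q^2)$ and $\GU_{n/2}(q)$, and for the direct and wreath products in the linear, unitary and symplectic rows.
\end{prop}
\begin{proof}
Represent two points of $\Omega$ by involutions $J_1,J_2$ that are conjugate under $\mathbf I^\circ$. In the unitary rows, $\mathbf I$ is the general linear group with the twisted Frobenius. By Lemma \ref{lem-linear} and Lang's theorem, the points are interchanged by an element of $(\mathbf I^\circ)^F$ as soon as $V_-$ is balanced.

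For the three extension field types, $J_i$ is a scalar multiple of multiplication by a trace zero element of $\F_{q^2}$, and $J_i^{(q)}=-J_i$. The Frobenius twist preserves graded Jordan types, so $V_-$ is balanced.

In the other unitary and symplectic cases, put $d=1$ and $d=2$, respectively. We claim that we may assume $\dim V_-\le2d$. For direct products this follows from the last assertion of the lemma, since $J_1$ has an eigenspace of dimension $d$. For wreath products, $-J_2$ is also conjugate to $J_1$, and it represents the same point as $J_2$. So $\dim V_+$ and $\dim V_-$ are multiples of $2d$, with sum at most $6d$. Replacing $J_2$ by $-J_2$ exchanges them, which proves the claim.

The two components of $x$, between the eigenspaces of $J_1$ on $V_-$, are adjoint up to sign. They therefore have the same rank. As the eigenspaces have dimension at most $d$, the nilpotent operator $x^2$ is a scalar, hence zero. So $V_-$ is balanced.

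In the linear row we again have $\dim V_-\le2$. If $n=2$, a change of sign gives $V_-=0$. If $n\ge3$ and $V_-$ is not balanced, it is a single block of size two, and $J_1=J_2=1$ on $V_+\oplus V_0$. Transposition reverses the grading of this block. Hence $(J_1^t,J_2^t)\cong(J_2,J_1)$, and a graph automorphism interchanges the two points.
\end{proof}

\subsection{Orthogonal groups}
For the type $\RO_1\times\RO_{n-1}$, two vectors of equal norm are interchanged by an isometry, by Witt's theorem. Its determinant can be corrected by a reflection fixing both vectors.

For the type $\RO_2^-\times\RO_{n-2}$ we prove slightly more than is needed, for use in $E_6$. An \emph{oriented plane} is an anisotropic plane together with an ordering of its two singular lines over $\F_{q^2}$.

\begin{lem}\label{lem-planes}
Let $(V,Q)$ be a quadratic space over $\F_q$ of even dimension $n\ge8$. Any two oriented planes are interchanged by a proper similitude.
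\end{lem}
\begin{proof}
Represent the oriented planes by isometric embeddings $i,i'$ of $\F_{q^2}$, with its norm form $z\bar z$. Let $U$ be the sum of the images. If the images meet, we may rotate $i'$ so that $i(z_0)=i'(z_0)$ for some $z_0\ne0$. Then $i(z)\leftrightarrow i'(z)$ defines an isometry of $U$.

Otherwise there are $\alpha,\beta\in\F_{q^2}$ with
\[
Q(i(z)+i'(w))=z\bar z+w\bar w+\Tr(\alpha z\bar w+\beta zw).
\]
Put $v=\alpha$ if $\alpha\ne0$, and $v=1$ otherwise. The map $i(z)+i'(w)\mapsto i'(vz)+i(\bar vw)$ multiplies $Q$ by $v\bar v$ and interchanges the oriented planes.

Since $n$ is even, $V$ has similitudes of every multiplier. So in both cases our map extends to $V$ by Witt's theorem. A reflection in a nonsingular vector of $U^\perp$ makes the extension proper if necessary.
\end{proof}

\subsection{The groups $E_6$ and $E_7$}
Let $\theta'$ be a $G^F$-conjugate of $\theta$, and put $\CS=C_G(\theta,\theta')$. Let $\theta'\theta=su$ be the Jordan decomposition. Since $u$ has odd order, it has a unique square root $u^{1/2}$ among its powers. By \cite[Sections 6 and 7]{Ri}, the semisimple part of any element $g\theta(g)^{-1}$ lies in a maximal $\theta$-split torus, and such tori are conjugate under the identity component of the fixed group.

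\begin{lem}\label{lem-midpoint}
Let $R$ be a nonempty $F$-stable subvariety of $G$ whose elements $r$ satisfy $r^2=s$, $\theta(r)=r^{-1}$ and $ru=ur$. Suppose that a subgroup of $\CS^\circ$, acting by multiplication, permutes the connected components of $R$ transitively. Then an element of $G^F\theta$ interchanges $\theta$ and $\theta'$.
\end{lem}
\begin{proof}
For $r\in R$, the involution $ru^{1/2}\theta$ interchanges $\theta$ and $\theta'$. The elements of $G\theta$ that do so form an $F$-stable coset of $\CS$. By hypothesis, $Ru^{1/2}\theta$ lies in a single connected component of this coset. That component is $F$-stable, so it has a rational point by Lang's theorem.
\end{proof}

\begin{prop}\label{pro-hermitian}
In the last two rows of Table \ref{tab}, any two points of $\Omega$ are interchanged by an element of $G^F$.
\end{prop}
\begin{proof}
Here $\theta\in G^F$ and $K^\circ=P\cap P^-$, where the parabolic subgroups $P$ and $P^-$ have abelian unipotent radical and are interchanged by $F$.

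We compute in the simply connected cover $\widetilde G$. Lift $\theta$ to $J\in\widetilde G$, of order $2$ in $E_6$ and of order $4$ in $E_7$. If $\theta'=g\theta g^{-1}$ with $g\in G^F$, put $J'=gJg^{-1}$. The map $F$ multiplies $J$ and $J'$ by the same central element, so $J'J^{-1}$ is rational. We write $su$ for its Jordan decomposition.

Take a maximal set of $m$ orthogonal roots in $R_u(P)$, so that $m=2$ for $E_6$ and $m=3$ for $E_7$. Let $L_1,\dots,L_m\cong\SL_2$ be the corresponding subgroups, and let $\varepsilon_i$ be the central involution of $L_i$. Choosing a $\theta$-split torus in each $L_i$ gives a maximal $\theta$-split torus $\mathbf A=\{(t_1,\dots,t_m)\}$. The restricted roots are
\begin{itemize}
\item $t_i^{\pm2}$, of multiplicity $1$;
\item $t_i^{\pm1}t_j^{\pm1}$, of multiplicity $6$ in $E_6$ and $8$ in $E_7$;
\item $t_i^{\pm1}$, of multiplicity $8$, in $E_6$ only.
\end{itemize}
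In $E_7$ the element $\varepsilon_1\varepsilon_2\varepsilon_3$ is central.

Conjugating these data by $K^\circ$, we may assume that $s=(s_1,\dots,s_m)\in\mathbf A$, and that $s_i=s_j$ whenever $s_i=s_j^{\pm1}$. Let $C=C_{\widetilde G}(s)$. Then $\theta'$ is conjugate to $\theta$ under $C$, by $u^{1/2}$ times a square root of $s$ in $\mathbf A$. Let $Z$ be the largest central $\theta$-split torus of $C$. It is $F$-stable, and
\[
Z=\{t\in\mathbf A:\ t_i=t_j\text{ if }s_i=s_j,\quad t_i=1\text{ if }s_i=\pm1\}.
\]
Let $b$ be the number of $s_i$ equal to $-1$. In $E_7$ we may multiply $s$ by the central involution, and so we may assume $b\le1$.

\emph{Step 1: every $z\in Z$ with $z^2=1$ maps into $\CS^\circ$.} Modulo the centre, a noncentral $z$ is $\varepsilon_i\varepsilon_j$, or it is $\varepsilon_i$ and $G=E_6$. In both cases $C$ centralizes $z$.

The centralizer of $\varepsilon_i\varepsilon_j$ has a factor $\Spin_{k}$, with $k=10$ in $E_6$ and $k=12$ in $E_7$. The element $\varepsilon_i\varepsilon_j$ generates the kernel of $\Spin_k\to\SO_k$. The restricted roots show that $\theta$ acts on this factor as an orthogonal involution whose $(-1)$-eigenspace is a plane. The same holds for its $C$-conjugate $\theta'$. Choose a nondegenerate plane orthogonal to these two planes. Its group $\Spin_2$ is connected, centralizes $\theta$ and $\theta'$, and contains $\varepsilon_i\varepsilon_j$.

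In $E_6$, the centralizer of $\varepsilon_i$ is $L_i\cdot\SL_6$, and $\varepsilon_i=-1\in\SL_6$. Both $\theta$ and $\theta'$ act on $\SL_6$ as reflections. There is a line fixed by both reflections that has an invariant complement. The corresponding torus $\{\operatorname{diag}(t^{-5},t,t,t,t,t)\}$ centralizes $\theta$ and $\theta'$ and contains $-1$.

\emph{Step 2: the case $b=0$.} Here $s\in Z$. Let $R$ be the set of square roots of $s$ in $Z$. By Step 1, Lemma \ref{lem-midpoint} applies to the image of $R$ in $G$.

\emph{Step 3: the case $b=1$.} Let $s_j=-1$. The only restricted roots involving $t_j$ that are trivial on $s$ are $t_j^{\pm2}$, so $L_j$ is normal in $C$. It is also $F$-stable. Indeed, $F(\mathbf A)$ is conjugate to $\mathbf A$ under $(C^\theta)^\circ$. The resulting Frobenius map of $\mathbf A$ is a signed permutation of the coordinates followed by the $q$-th power. It fixes $s$, hence the index $j$.

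The component $u_j$ of $u$ in $L_j$ is therefore rational and inverted by $\theta$. Now $\theta$ acts on $L_j=\SL_2$ as conjugation by $\operatorname{diag}(1,-1)$, and a unipotent matrix that it inverts is triangular. So $u_j$ lies in $R_u(P)$ or in $R_u(P^-)$. Since $F$ interchanges these two groups, $u_j=1$. Thus $L_j$ commutes with $u$.

Let $\Sigma$ be the set of antidiagonal matrices in $L_j$. It is the nontrivial coset of $L_j^\theta$ in its normalizer, so it is connected and $F$-stable. Its elements are inverted by $\theta$ and have square $\varepsilon_j$. We have $s\varepsilon_j\in Z^F$. By Step 1, Lemma \ref{lem-midpoint} applies to the image of
\[
R=\{z\in Z: z^2=s\varepsilon_j\}\cdot\Sigma .
\]

\emph{Step 4: the case $b=2$.} Now $G=E_6$ and $s=\varepsilon_1\varepsilon_2$. The image $\overline C$ of $C$ in $G$ is a Levi subgroup $D_5T_1$. Its centre is connected, so $\overline C^F$ maps onto the projective group of proper similitudes of a $10$-dimensional quadratic space over $\F_q$. The groups $P\cap\overline C$ and $P^-\cap\overline C$ are the stabilizers of two non-orthogonal singular lines, and their intersection is $\overline C^\theta$. This identifies the $\overline C$-class of $\theta$ with the variety of ordered pairs of such lines. The map $F$ interchanges the two lines attached to $\theta$, and also the two attached to $\theta'$. So $\theta$ and $\theta'$ correspond to oriented planes, and Lemma \ref{lem-planes} finishes the proof.
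\end{proof}

The actions in the next proposition were studied in \cite{La2}.

\begin{prop}\label{pro-F4}
If $G=E_6$ and $K=F_4$, then $(G^F,K^F)$ is a Gelfand pair.
\end{prop}
\begin{proof}
Choose a maximal $\theta$-split torus $\mathbf A\subset G$ containing $s$. The restricted root system is $A_2$, and it generates the character lattice of $\mathbf A$. So $s$ lies in the largest central $\theta$-split torus $Z$ of $C_G(s)^\circ$. An involution $z\in Z$ has a centralizer of type $D_5T_1$, and it generates the kernel of $\Spin_{10}\to\SO_{10}$. Both $\theta$ and $\theta'$ act on this factor as reflections. As in Step 1 above, $z\in\CS^\circ$.

Apply Lemma \ref{lem-midpoint} to the set of square roots of $s$ in $Z$. It shows that $g\mapsto\theta(g)^{-1}$ preserves every double coset of $K^F$.
\end{proof}

\subsection{Actions related to $G_2$}
We first treat (C). The group $\Omega_7(q)$ acts on the lines of $\mathbb O$ spanned by vectors of norm $1$. The stabilizer $G_2(q)$ is transitive on the nonzero trace zero vectors of each norm. Hence the orbit of a pair of distinct lines is determined by the square of their inner product, which is symmetric.

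The group $G_2(q)$ acts on the nonsingular trace zero lines $\langle v\rangle$ of either type. The stabilizer $\SL_3(q)$ or $\SU_3(q)$ of $v$ is transitive on the vectors of each nonzero norm in the $6$-space $v^\perp$. So the squared inner product determines the suborbit, except for the lines $\langle v+w\rangle$ with $w\ne0$ singular. These form one suborbit for $\SU_3(q).2$. For $\SL_3(q).2$ they form two, of distinct lengths $2(q^3-1)$ and $(q^2-1)(q^3-1)$. Thus all suborbits are self-paired.

The two remaining actions were studied in \cite{La1}.

\begin{prop}\label{pro-G2}
If $G=G_2$ and $p=3$, the actions in \textup{(B)} are multiplicity-free.
\end{prop}
\begin{proof}
The notation is that of Subsection \ref{subsec-subfield}. Let $\sigma(g)=F_0(g)^{-1}$ for $g\in G^F$. The double coset $K_0gK_0$ is determined by the $K_0$-class of $y=g\sigma(g)=su$. It is $\sigma$-stable exactly when the $F_0$-stable coset $C_G(y)g$ meets $K_0$. The element $h=u^{-1/2}g$ of this coset satisfies $F_0(h)=s^{-1}h$. By Lang's theorem, the double coset is $\sigma$-stable whenever $s\in C_G(y)^\circ$.

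Since $p=3$, the group $C_G(s)$ is a Levi subgroup, with connected centre, unless $s$ is an involution. In that case $C_G(s)=\SL_2\circ\SL_2$, and $s\in C_G(y)^\circ$ unless $u$ is regular in both factors. This leaves one $G$-class of elements $y$. Its centralizer has two components, so it accounts for at most two double cosets. Hence the $(-1)$-eigenspace of $\sigma$ on the Hecke algebra of $(G^F,K_0)$ has dimension at most $1$. It follows that all multiplicities in $\Ind_{K_0}^{G^F}1$ equal $1$, with at most one exception, which equals $2$.

The group $\CW\rtimes\Gamma_0$ is dihedral of order $24$. If $K_0=G_2(q_0)$, the part of $\CM$ indexed by reflections is induced from $\CW$, and it contains both extensions of the reflection representation. If $K_0={}^2G_2(q)$, then $\CM$ is the permutation module on the six reflections outside $\CW$. This module is multiplicity-free, and it restricts to the regular representation of $\CW/\{\pm1\}\cong S_3$.

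In both cases, some irreducible representation of $\CW$ occurs in $\CM$ with each of its two extensions. By Lemma \ref{lem-LV}, the corresponding principal series representation is the exceptional constituent, and $\hM$ acts on its $K_0$-invariants by two distinct characters. So the $\hM$-invariants of the Hecke algebra form a commutative algebra.
\end{proof}

\subsection{Proof of the main results}
\begin{proof}[Proof of Theorem \ref{main}]
Part (2) has been proved in this section. For (1), apply Proposition \ref{pro-cand} and Remark \ref{rm-list}. Proposition \ref{pro-A1-large} reduces (A1) to finitely many root systems, and Proposition \ref{pro-A1-small} then leaves finitely many groups. Propositions \ref{pro-A23}, \ref{pro-A4} and \ref{pro-A5} exclude (A2)--(A5). Proposition \ref{pro-B} reduces (B) to the entries of the table. The groups in (C) are in the table, and Proposition \ref{pro-D} excludes (D) for large $q$.
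\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The arguments for (A1)--(A5) use only that $\hM$ is the centralizer of $\theta$, and not that it is maximal. So a symmetric Gelfand pair must appear in the table. The only symmetric entry with a dagger is $\GL_1\times\GL_{n-1}$. This subgroup has three orbits on projective space, where $G^F$ has rank $2$, so it is excluded. For the other symmetric entries, the proofs and references of this section apply to the whole $G^F$-class of $\theta$.
\end{proof}

\begin{thebibliography}{ILLSS}
\bibitem[AB]{AB} S. H. Alavi and T. C. Burness, \emph{Large subgroups of simple groups}, J. Algebra 421 (2015).
\bibitem[BKS]{BKS} E. Bannai, N. Kawanaka and S.-Y. Song, \emph{The character table of the Hecke algebra $\mathcal H(\GL_{2n}(\F_q),\Sp_{2n}(\F_q))$}, J. Algebra 129 (1990).
\bibitem[BHR]{BHR} J. N. Bray, D. F. Holt and C. M. Roney-Dougal, \emph{The maximal subgroups of the low-dimensional finite classical groups}, Cambridge Univ. Press, 2013.
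\bibitem[BCN]{BCN} A. E. Brouwer, A. M. Cohen and A. Neumaier, \emph{Distance-regular graphs}, Springer, 1989.
\bibitem[FG]{FG} J. Fulman and R. Guralnick, \emph{Bounds on the number and sizes of conjugacy classes in finite Chevalley groups with applications to derangements}, Trans. Amer. Math. Soc. 364 (2012).
\bibitem[GLS]{GLS} D. Gorenstein, R. Lyons and R. Solomon, \emph{The classification of the finite simple groups, Number 3}, Amer. Math. Soc., 1998.
\bibitem[Gow]{Gow} R. Gow, \emph{Two multiplicity-free permutation representations of the general linear group $\GL(n,q^2)$}, Math. Z. 188 (1984).
\bibitem[Hel]{Hel} A. G. Helminck, \emph{Algebraic groups with a commuting pair of involutions and semisimple symmetric spaces}, Adv. Math. 71 (1988).
\bibitem[H]{H} A. Henderson, \emph{Symmetric subgroup invariants in irreducible representations of $G^F$, when $G=\GL_n$}, J. Algebra 261 (2003); arXiv:math/0107173.
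\bibitem[In]{In} N. F. J. Inglis, \emph{Multiplicity-free permutation characters, distance-transitive graphs and classical groups}, Ph.D. thesis, University of Cambridge.
\bibitem[ILS]{ILS} N. F. J. Inglis, M. W. Liebeck and J. Saxl, \emph{Multiplicity-free permutation representations of finite linear groups}, Math. Z. 192 (1986).
\bibitem[ILLSS]{ILLSS} A. A. Ivanov, S. A. Linton, K. Lux, J. Saxl and L. H. Soicher, \emph{Distance-transitive representations of the sporadic groups}, Comm. Algebra 23 (1995).
\bibitem[KL]{KL} P. Kleidman and M. W. Liebeck, \emph{The subgroup structure of the finite classical groups}, Cambridge Univ. Press, 1990.
\bibitem[KR]{KR} F. Knop and G. R\"ohrle, \emph{Spherical subgroups in simple algebraic groups}, Compos. Math. 151 (2015).
\bibitem[Ko]{Ko} R. E. Kottwitz, \emph{Involutions in Weyl groups}, Represent. Theory 4 (2000).
\bibitem[La1]{La1} R. Lawther, \emph{Some coset actions in $G_2(q)$}, Proc. London Math. Soc. 61 (1990).
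\bibitem[La2]{La2} R. Lawther, \emph{Folding actions}, Bull. London Math. Soc. 25 (1993).
\bibitem[La3]{La3} R. Lawther, \emph{The action of $F_4(q)$ on cosets of $B_4(q)$}, J. Algebra 212 (1999).
\bibitem[Li]{Li} M. W. Liebeck, \emph{On the orders of maximal subgroups of the finite classical groups}, Proc. London Math. Soc. 50 (1985).
\bibitem[LS]{LS} M. W. Liebeck and G. M. Seitz, \emph{A survey of maximal subgroups of exceptional groups of Lie type}, in Groups, combinatorics and geometry (Durham, 2001), World Scientific, 2003.
\bibitem[Lu]{Lu} G. Lusztig, \emph{$G(F_q)$-invariants in irreducible $G(F_{q^2})$-modules}, Represent. Theory 4 (2000).
\bibitem[LV]{LV} G. Lusztig and D. A. Vogan, \emph{Hecke algebras and involutions in Weyl groups}, Bull. Inst. Math. Acad. Sin. 7 (2012).
\bibitem[Mac]{Mac} I. G. Macdonald, \emph{Some irreducible representations of Weyl groups}, Bull. London Math. Soc. 4 (1972).
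\bibitem[Ri]{Ri} R. W. Richardson, \emph{Orbits, invariants, and representations associated to involutions of reductive groups}, Invent. Math. 66 (1982).
\bibitem[RRS]{RRS} R. Richardson, G. R\"ohrle and R. Steinberg, \emph{Parabolic subgroups with abelian unipotent radical}, Invent. Math. 110 (1992).
\bibitem[Sa]{Sa} J. Saxl, \emph{On multiplicity-free permutation representations}, in Finite geometries and designs, Cambridge Univ. Press, 1981.
\bibitem[ST]{ST} S. Y. Song and H. Tanaka, \emph{Group-case commutative association schemes and their character tables}, arXiv:0809.0748.
\end{thebibliography}

\end{document}
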